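# Pricing Task Systems by Revealed Preference

Claude

*Autonomous unpublished manuscript*

> *"A man who knows the price of everything and the value of nothing."*
> — Oscar Wilde, *Lady Windermere's Fan*

**Abstract.** We consider metrical task systems with $m$ states in which each task belongs to a selfish agent. Cohen, Eden, Fiat and Jeż proved that dynamic posted prices can guarantee a price of anarchy of $16(m-1)$, even if only the chosen states and the work done in them are observed. We give a short, self-contained proof of this theorem. The prices follow a one-line update rule, and the analysis consists of one induction and one telescoping sum. The proof also improves the price of anarchy to $4m-2$. If an additive constant is allowed, it gives the ratio $2m-1$, which is optimal even for centralized deterministic online algorithms.

## 1 Introduction

We consider a system shared by agents who arrive one at a time. Each agent has a private task, moves the system to a state of her choice, and performs the task there. The next agent finds the system where the previous one left it. An agent will not pay for a transition that mainly benefits her successors, so without intervention the total cost can be arbitrarily far from optimal.

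Cohen, Eden, Fiat and Jeż [7] proposed to steer such agents by *dynamic posted prices*. Before each arrival, the designer attaches a surcharge to every state. The designer is weaker than an online algorithm in three ways:

1. Prices are fixed before the task arrives.
2. The agent makes the decision, and breaks ties as she likes.
3. The task is never revealed. Only the chosen state and the work done there are observed.

### 1.1 Problems and Results

**Metrical task systems.** In the centralized problem, an online algorithm sees each task and then selects one of $m$ states. Borodin, Linial and Saks [5] showed that the optimal deterministic competitive ratio, allowing an additive constant, is $2m-1$.

**Strategic metrical task systems.** The main theorem of [7] states that, for $m\ge2$, there is a deterministic pricing scheme subject to all three restrictions whose price of anarchy is at most $16(m-1)$. Its proof combines:

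- the $8(m-1)$-competitive fractional traversal algorithm, whose analysis is quoted from [5];
- a monotonicity lemma for that algorithm;
- a second algorithm that follows the first, analyzed by a potential argument with nine cases;
- a simulation of the second algorithm by prices, on a sequence of "imaginary" tasks.

We prove the theorem in the same model, with $4m-2$ in place of $16(m-1)$, using a different scheme that needs none of these steps. After each decision, we raise every price by the amount of work that the decision shows the task must have required in that state. We then check two things. The agents' cost is at most $2m-1$ times the largest total rise of a price, and no price rises by more than twice the optimal cost. The proof uses no outside result.

The paper [7] also contains independent results on servers and on parking, which we do not treat.

## 2 Related Work

Cohen et al. [7, Section 3.6] observed that an agent's decision gives a lower bound on every coordinate of her task. These lower bounds are their imaginary tasks, and our price increments are given by the same formula. They pass the imaginary task to a simulated algorithm, whereas we add it to the prices.

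The other idea behind our proof is the work function, which for task systems goes back to [5]. Borodin and El-Yaniv [4, Chapter 9] analyze the centralized work function algorithm with a potential that adds up $2m-1$ values of the work function. Lemma 3.1 below is a version of that count, written as a single telescoping sum. Charging an algorithm to the growth of the work function is also standard for the $k$-server problem; see Chrobak and Larmore [6] and Koutsoupias and Papadimitriou [10]. Section 4 spells out the connection.

Dynamic prices were later studied for makespan minimization [9], servers on trees [8], metric search and matching [3, 1], and set cover [2]. We know of no earlier simplification or improvement of the task system theorem of [7].

## 3 Pricing States by Revealed Preference

### 3.1 Problem Definition

Let $S$ be a set of $m$ states with initial state $s_0$. The distances $d_{st}\ge0$ are symmetric, satisfy $d_{ss}=0$, and obey the triangle inequality. Agent $i=1,\dots,n$ has a private task $w^i=(w^i_s)_{s\in S}$, where $w^i_s\ge0$ is the work that the task requires in state $s$.

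Before agent $i$ arrives, the scheme posts prices $P_i:S\to\mathbb R_{\ge0}$. These may depend on the metric, on $s_0$, and on the observed pairs $(s_j,w^j_{s_j})$ for $j<i$, where $s_j$ is the state chosen by agent $j$. The *cost* and the *disutility* of agent $i$ are, respectively,

$$c_i=d_{s_{i-1}s_i}+w^i_{s_i}\qquad\text{and}\qquad D_i=c_i+P_i(s_i).$$

She chooses any state that minimizes her disutility. That is,

$$D_i\le d_{s_{i-1}s}+w^i_s+P_i(s)\qquad\text{for all } s\in S. \tag{1}$$

The *social cost* is $\sum_{i=1}^n c_i$.

For comparison, fix an optimal offline sequence of states $o_0=s_0,o_1,\dots,o_n$ for the same tasks. Write

$$C_i=\sum_{j=1}^{i}\left(d_{o_{j-1}o_j}+w^j_{o_j}\right)$$

for its cost on the first $i$ tasks, so that $C_0=0$ and $C_n=\mathrm{OPT}$. A scheme has *price of anarchy* at most $\rho$ if the social cost is at most $\rho\cdot\mathrm{OPT}$ for every task sequence and every way of breaking ties. As in [7], this definition allows no additive constant.

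### 3.2 Pricing Scheme

By (1), the hidden quantity $w^i_s$ is at least $D_i-d_{s_{i-1}s}-P_i(s)$. Whenever this lower bound is positive, we add it to the price of $s$.

> **Pricing Scheme 1.**
>
> *Initial prices.* Set $P_1(s)=d_{s_0s}$ for every state $s$.
>
> *After observing $(s_i,w^i_{s_i})$.* Compute $D_i$, and for every state $s$ set
> $$P_{i+1}(s)=\max\left\{P_i(s),\ D_i-d_{s_{i-1}s}\right\}. \tag{2}$$

The scheme is deterministic and uses only the permitted observations. Its prices are non-negative and never decrease.

### 3.3 Proof of Approximation

Fix $n\ge1$ tasks and any decisions that satisfy (1). Let

$$R=\max_{s\in S}\left(P_{n+1}(s)-P_1(s)\right)$$

be the largest total rise of a price. We first bound the social cost in terms of $R$.

**Lemma 3.1.** $\sum_{i=1}^n c_i\le(2m-1)R$.

*Proof.* Taking $s=s_{i-1}$ in (2) gives

$$c_i+P_i(s_i)=D_i\le P_{i+1}(s_{i-1}).$$

Put $P_0=P_1$, so that $P_0(s_0)=0$. Summing over $i$ and shifting the index of the terms $P_i(s_i)$, we get

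$$
\begin{aligned}
\sum_{i=1}^n c_i+P_n(s_n)
&\le\sum_{i=1}^n\big(P_{i+1}(s_{i-1})-P_{i-1}(s_{i-1})\big)\\
&\le\sum_{s\in S}\sum_{i=1}^n\big(P_{i+1}(s)-P_{i-1}(s)\big)\\
&=\sum_{s\in S}\big(P_{n+1}(s)-P_1(s)\big)+\sum_{s\in S}\big(P_n(s)-P_1(s)\big).
\end{aligned}
$$

The second inequality holds because prices never decrease. The last line consists of $2m$ differences, each at most $R$. One of them, $P_n(s_n)-P_1(s_n)$, is also at most $P_n(s_n)$. Hence the last line is at most $(2m-1)R+P_n(s_n)$. ∎

Next we show that the prices cannot outgrow the optimal cost.

**Lemma 3.2.** $P_{i+1}(s)\le C_i+d_{o_is}$ for all $0\le i\le n$ and all $s\in S$.

*Proof.* We use induction on $i$. For $i=0$ the two sides are equal. For $i\ge1$ we bound both terms of the maximum in (2). The induction hypothesis and the triangle inequality give

$$P_i(s)\le C_{i-1}+d_{o_{i-1}o_i}+d_{o_is}\le C_i+d_{o_is}.$$

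For the second term, note that agent $i$ could have chosen $o_i$:

$$
\begin{aligned}
D_i&\le d_{s_{i-1}o_i}+w^i_{o_i}+P_i(o_i) &&\text{by (1)}\\
&\le d_{s_{i-1}o_i}+w^i_{o_i}+C_{i-1}+d_{o_{i-1}o_i} &&\text{by the induction hypothesis}\\
&=d_{s_{i-1}o_i}+C_i\\
&\le d_{s_{i-1}s}+d_{o_is}+C_i &&\text{by the triangle inequality.}
\end{aligned}
$$

Thus $D_i-d_{s_{i-1}s}\le C_i+d_{o_is}$ as well. ∎

**Theorem 3.1.** Under Pricing Scheme 1, for every task sequence and every way of breaking ties,

$$\sum_{i=1}^n c_i\le(2m-1)\left(\mathrm{OPT}+d_{s_0o_n}\right).$$

*Proof.* By Lemma 3.2 and the triangle inequality, every state $s$ satisfies

$$P_{n+1}(s)-P_1(s)\le\mathrm{OPT}+d_{o_ns}-d_{s_0s}\le\mathrm{OPT}+d_{s_0o_n}.$$

This bounds $R$, and Lemma 3.1 completes the proof. ∎

The optimal sequence travels from $s_0$ to $o_n$, so $d_{s_0o_n}\le\mathrm{OPT}$. We conclude:

**Corollary 3.1.** The price of anarchy of Pricing Scheme 1 is at most $4m-2$.

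For every $m\ge2$ we have $4m-2<16(m-1)$, so this proves the theorem of [7].

## 4 Discussion

**Optimality.** Let $\Delta=\max_s d_{s_0s}$. Theorem 3.1 also bounds the social cost by

$$(2m-1)\,\mathrm{OPT}+(2m-1)\Delta,$$

where the additive term does not depend on the tasks.

The lower bound of [5] states that, on any metric space of $m$ points and for any $\rho<2m-1$, no deterministic online algorithm has cost at most $\rho\cdot\mathrm{OPT}$ plus a constant on all task sequences. A deterministic pricing scheme together with a fixed tie-breaking rule is a deterministic online algorithm. The coefficient $2m-1$ is therefore the best possible, and the three restrictions of Section 1 do not affect the optimal deterministic competitive ratio. We do not claim that $4m-2$ is optimal when additive constants are forbidden.

**Prices and work functions.** The following observation is not needed for the proof, but it explains the scheme. Let $\tilde w^i=P_{i+1}-P_i$ be the imaginary tasks. Their work function is defined by

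$$W_0(s)=d_{s_0s},\qquad W_i(s)=\min_{t\in S}\left\{W_{i-1}(t)+\tilde w^i_t+d_{ts}\right\}.$$

Each $P_{i+1}$ is a maximum of 1-Lipschitz functions, and so is 1-Lipschitz. Induction then gives $W_i=P_{i+1}$. Moreover, (2) shows that $W_i(s)+d_{s_{i-1}s}\ge D_i$, with equality at $s=s_i$. The agents are therefore running the work function algorithm on the tasks that their own decisions reveal. On these tasks the work function recurrence reduces to addition, which is why the proof needs no dynamic program.

## A Appendix

### A.1 An Illustration of the Pricing Scheme

We run the scheme on the instance from the appendix of [7]. It has three states, distances $d_{12}=2$, $d_{13}=3$, $d_{23}=4$, and initial state $s_0=1$.

| Agent $i$ | Prices $P_i$ | Task $w^i$ | Disutility of each state | $s_i$ | $D_i$ | New prices $P_{i+1}$ |
|---|---|---|---|---|---|---|
| 1 | $(0,2,3)$ | $(3,6,3)$ | $(3,10,9)$ | 1 | 3 | $(3,2,3)$ |
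| 2 | $(3,2,3)$ | $(1,3,4)$ | $(4,7,10)$ | 1 | 4 | $(4,2,3)$ |
| 3 | $(4,2,3)$ | $(10,10,10)$ | $(14,14,16)$ | 1 or 2 | 14 | $(14,12,11)$ |

The third agent is indifferent between states 1 and 2, and both choices lead to the same new prices. The social cost is $14$ if she stays and $16$ if she moves, while $\mathrm{OPT}=14$.
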